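\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Absorption probabilities for Gaussian polytopes\\
and the two sides of a planar sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,X_1,\ldots,X_n$ be independent standard Gaussian points in $\R^d$.
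Kabluchko and Zaporozhets used the conic Crofton formula to compute the
probability that $\sigma X$ lies outside the convex hull of $X_1,\ldots,X_n$.
We give a short proof of their theorem which needs no integral geometry.
The cone spanned by the vectors $X_i-\sigma X$ meets a fixed two-dimensional
plane in the origin, in the whole plane, or in a sector. Counting the two sides
of the sector gives a recursion from dimension $d-2$ to dimension $d$, and the
theorem is the sum of this recursion. For completeness, we also deduce their
formula for a deterministic point.
\end{abstract}

\section{Statement of main results}

\subsection{Introduction}
Consider a standard Gaussian sample $X,X_1,\ldots,X_n$ in $\R^d$ and the
\emph{Gaussian polytope} $\cP_{n,d}=\conv(X_1,\ldots,X_n)$. This paper is about
the \emph{non-absorption probabilities}
\[
p_{n,d}(\sigma^2):=\P[\sigma X\notin\cP_{n,d}],\quad\sigma\geq0,
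\qquad
f_{n,d}(|x|):=\P[x\notin\cP_{n,d}],\quad x\in\R^d.
\]
Their common value at $0$ was found by Wendel~\cite{Wendel}. Kabluchko and
Zaporozhets~\cite{KZ} determined $p_{n,d}$ for all $\sigma$ and obtained
$f_{n,d}$ from it by Laplace inversion. Our aim is to prove their formula for
$p_{n,d}$ directly.

The proof in~\cite{KZ} turns the problem into one about a uniform random
subspace and a cone in $\R^{n+1}$. It then applies the conic Crofton formula and
computes the conic intrinsic volumes from the polar cone and the internal and
external angles. The Crofton formula carries the main weight. It is derived from
the kinematic formula and the Gauss--Bonnet relation for cones; see Schneider
and Weil~\cite[Section~6.5]{SW}, or Amelunxen and Lotz~\cite{AL} for a
combinatorial treatment. G\"otze, Kabluchko and Zaporozhets~\cite{GKZ} extended
the approach to general Gaussian convex hulls, again evaluating the
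probabilities by the Crofton formula. Kabluchko and Tarasov~\cite{KT} recently
reproved Wendel's theorem and other distribution-free results by wall-crossing.
Their proof of Wendel's theorem uses invariance under individual sign changes,
which the vectors $X_i-\sigma X$ lose as soon as $\sigma>0$.

The proof below uses none of these tools. It consists of a deterministic
identity, which says that a planar sector has two sides, and one Gaussian
computation. The prerequisites are the description of the facets of a finitely
generated cone, the rotational invariance of the Gaussian law, and the
independence of uncorrelated jointly Gaussian vectors.

We have not found this proof in the literature, but its ingredients have
precedents. Perles and Shephard~\cite{PS} and Gr\"unbaum~\cite{Gr} proved angle
relations by averaging face counts of random projections and sections. Closest
to our identity is the work of Amelunxen and B\"urgisser~\cite{AB}, who reduce a
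Gaussian conic program to a question about a random two-dimensional plane; they
answer that question by integral geometry. Counting facets by conditioning on
the points which span them goes back to R\'enyi and Sulanke~\cite{RS}; see
also~\cite{HMR} for Gaussian polytopes. Finally, we represent the linear
dependence among Gaussian vectors by another Gaussian vector. This is the
Gaussian Gale duality used by Frick, Newman and Pegden~\cite{FNP} and, for
correlated points, by Barysheva~\cite{Ba}.

\subsection{Non-absorption probabilities}
We keep the notation of~\cite{KZ}. Put $g_0:=1$, and for $m\geq1$ and
$r\geq-1/m$ put
\[
g_m(r):=\P[\eta_1<0,\ldots,\eta_m<0],
\]
where $\eta_1,\ldots,\eta_m$ are centered and jointly Gaussian with
$\Cov(\eta_i,\eta_j)=\delta_{ij}+r$. By symmetry, $2g_m(r)$ is the probability
that these variables are all positive or all negative.

\begin{thm}[{\cite[Theorem~1.1]{KZ}}]\label{theo:main}
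For all $n\geq d\geq1$ and $\sigma\geq0$,
\[
p_{n,d}(\sigma^2)=2\bigl(b_{n,d-1}(\sigma^2)+b_{n,d-3}(\sigma^2)+\ldots\bigr),
\]
where terms with a negative index are omitted and
\[
b_{n,k}(\sigma^2):=\binom nk\,
g_k\left(-\frac{\sigma^2}{1+k\sigma^2}\right)
g_{n-k}\left(\frac{\sigma^2}{1+k\sigma^2}\right).
\]
\end{thm}

Section~\ref{sec:main} contains the whole proof. We count the facets of the cone
spanned by the $X_i-\sigma X$ which meet a fixed two-dimensional subspace
outside the origin. Looking at the section shows that their expected number is
$2(p_{n,d}-p_{n,d-2})$. Summing over the possible facets shows that it is
$4b_{n,d-1}$.

\begin{ex}[The planar case]
For $d=2$ this is the familiar count of tangents. A point outside a convex
polygon lies on two supporting lines, and an interior point lies on none. The
line through $\sigma X$ and $X_1$ supports $\cP_{n,2}$ with probability
$2g_{n-1}(\sigma^2/(1+\sigma^2))$, by Lemma~\ref{lem:gauss} below. Hence
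$p_{n,2}(\sigma^2)=ng_{n-1}(\sigma^2/(1+\sigma^2))$.
\end{ex}

To state the formula for a deterministic point, let $\varphi$ and $\Phi$ be the
standard normal density and distribution function, regarded as entire functions.

\begin{thm}[{\cite[Theorem~1.2]{KZ}}]\label{theo:fixed}
For all $n\geq d\geq1$ and $u>0$,
\[
f_{n,d}(\sqrt{2u})-f_{n,d}(0)
=2u^{1-d/2}\bigl(a_{n,d-1}(u)+a_{n,d-3}(u)+\ldots\bigr),
\]
where
\begin{align}
a_{n,k}(u)&:=\binom nk\int_0^u\eee^{-kv}F_{k,n-k}'(v)\,(u-v)^{d/2-1}\dd v,
\notag\\
F_{k,n-k}(v)&:=\frac1{2\pi}\int_0^{2\pi}
\Phi^{n-k}(\sqrt{2v}\cos\theta)\,\Phi^k(\ii\sqrt{2v}\sin\theta)\dd\theta.
\label{eq:F}
\end{align}
\end{thm}

Adding up the four quadrants in~\eqref{eq:F} and substituting $w=v\cos^2\theta$
gives the convolution integral by which $F_{k,n-k}$ is defined in~\cite{KZ}.
Theorem~\ref{theo:fixed} is deduced from Theorem~\ref{theo:main} in
Section~\ref{sec:laplace}. That deduction follows the plan of~\cite{KZ}, and we
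claim no novelty for it.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\subsection{Reduction to a count of facets}
Let $n\geq d\geq2$. Let $\Pi:\R^d\to\R^{d-2}$ delete the last two coordinates
(with $\R^0=\{0\}$), so that $E:=\ker\Pi$ is a two-dimensional plane. We call
$y_1,\ldots,y_n\in\R^d$ \emph{generic} if any $d$ of the $y_i$ are linearly
independent and any $d-2$ of the $\Pi y_i$ are linearly independent. A set
$I\subset\{1,\ldots,n\}$ with $d-1$ elements is called \emph{tangent} if
\begin{itemize}
\item[(A)] $0\in\conv(\Pi y_i\colon i\in I)$, and
\item[(B)] all $y_j$, $j\notin I$, lie strictly on the same side of the
hyperplane $H_I:=\lin(y_i\colon i\in I)$.
\end{itemize}

\begin{lem}\label{lem:sector}
For generic $y_1,\ldots,y_n$, the number of tangent sets is
\[
2\bigl(\ind\{0\notin\conv(y_1,\ldots,y_n)\}
-\ind\{0\notin\conv(\Pi y_1,\ldots,\Pi y_n)\}\bigr).
\]
\end{lem}

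\begin{proof}
The displayed expression equals $2$ if
\begin{equation}\label{eq:sector}
0\notin\conv(y_1,\ldots,y_n)
\quad\text{and}\quad
0\in\conv(\Pi y_1,\ldots,\Pi y_n),
\end{equation}
and $0$ otherwise. If a tangent set $I$ exists, then~\eqref{eq:sector} holds.
Indeed, (A) gives the second part. For the first, let $\sum\alpha_iy_i=0$ with
all $\alpha_i\geq0$. The coefficients outside $I$ vanish by~(B), and then the
others vanish by linear independence.

Now assume~\eqref{eq:sector}. The positive hull $K:=\pos(y_1,\ldots,y_n)$ is then
a $d$-dimensional cone which contains no line, and $K\cap E\neq\{0\}$. By
genericity, its facets are the cones $K_I:=\pos(y_i\colon i\in I)$ with $I$
satisfying~(B). Condition~(A) says that $K_I$ meets $E\setminus\{0\}$. So we must
show that exactly two facets meet $E\setminus\{0\}$.

Let $z=\sum_{i\in I}\alpha_iy_i$ be a non-zero point of $E$ in a facet $K_I$.
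Then $\sum_{i\in I}\alpha_i\Pi y_i=0$. By genericity, the $d-1$ vectors
$\Pi y_i$, $i\in I$, satisfy only one linear relation up to scaling, and none of
its coefficients vanishes. Thus $E\cap H_I=\R z$, and $z$ is in the relative
interior of $K_I$. It follows that $K_I\cap E$ is the ray through $z$ and that no
other facet contains $z$. Moreover, near $z$ the cone $K$ is a half-space bounded
by $H_I$, so near $z$ the section $K\cap E$ is a half-plane bounded by $\R z$.

Every non-zero point of $K\cap E$ is either of this kind or interior to $K$.
Hence $K\cap E$ is two-dimensional, and its boundary rays correspond one-to-one
to the facets meeting $E\setminus\{0\}$. A two-dimensional closed convex cone
containing no line is a sector, and it has two boundary rays.
\end{proof}

\subsection{The probability that a set is tangent}
We apply Lemma~\ref{lem:sector} to the vectors
\[
Y_i:=X_i-\sigma X,\qquad i=1,\ldots,n.
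\]
They have a joint density, so they are almost surely generic.

\begin{lem}\label{lem:gauss}
Let $k=d-1$ and $\rho=\sigma^2/(1+k\sigma^2)$. Every set $I$ with $k$ elements is
tangent for $Y_1,\ldots,Y_n$ with probability $2g_k(-\rho)\cdot2g_{n-k}(\rho)$.
\end{lem}

\begin{proof}
By exchangeability we may take $I=\{1,\ldots,k\}$.

\smallskip\noindent\emph{Condition (A).}
Let $M$ be the $(k-1)\times k$ matrix with columns $\Pi Y_1,\ldots,\Pi Y_k$. Its
rows are independent centered Gaussian vectors with covariance matrix $\Sigma$,
where
\begin{equation}\label{eq:Sigma}
\Sigma=(\delta_{ij}+\sigma^2)_{i,j=1}^k,
\qquad
\Sigma^{-1}=(\delta_{ij}-\rho)_{i,j=1}^k.
\end{equation}
So $M=G\Sigma^{1/2}$, where $G$ has independent standard Gaussian entries. The
kernel of $G$ is almost surely a line (all of $\R$ if $k=1$), and its law is
rotationally invariant. It is therefore distributed as the line spanned by a
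standard Gaussian vector in $\R^k$. Hence $\ker M=\Sigma^{-1/2}\ker G$ is
distributed as the line spanned by a centered Gaussian vector with covariance
matrix $\Sigma^{-1}$. Condition~(A) says that $\ker M$ contains a non-zero vector
with non-negative coordinates. By~\eqref{eq:Sigma}, this has probability
$2g_k(-\rho)$.

\smallskip\noindent\emph{Condition (B).}
Put $Z:=\sigma X+\rho(Y_1+\ldots+Y_k)$. For $i\leq k$,
\begin{align*}
\Cov(Z,Y_i)&=\bigl(-\sigma^2+\rho(1+k\sigma^2)\bigr)\Id=0,\\
\Cov(Z,Z)&=\Cov(Z,\sigma X)=\sigma^2(1-k\rho)\Id=\rho\Id.
\end{align*}
Thus $(Y_1,\ldots,Y_k),Z,X_{k+1},\ldots,X_n$ are independent. Condition on
$Y_1,\ldots,Y_k$, and let $\nu$ be a unit normal of $H_I$. Since
$Z-\sigma X\in H_I$, we have
\[
\langle Y_j,\nu\rangle=\langle X_j,\nu\rangle-\langle Z,\nu\rangle,
\qquad j=k+1,\ldots,n.
\]
These $n-k\geq1$ variables are conditionally centered Gaussian with covariances
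$\delta_{jl}+\rho$. So (B) has conditional probability $2g_{n-k}(\rho)$, whatever
the values of $Y_1,\ldots,Y_k$. As (A) depends only on $Y_1,\ldots,Y_k$, the two
probabilities multiply.
\end{proof}

\subsection{The recursion}
The event $\sigma X\notin\cP_{n,d}$ is the event $0\notin\conv(Y_1,\ldots,Y_n)$,
and $\Pi Y_1,\ldots,\Pi Y_n$ form the same model in dimension $d-2$. Taking
expectations in Lemma~\ref{lem:sector} and applying Lemma~\ref{lem:gauss} to each
of the $\binom n{d-1}$ sets $I$, we get
\[
2\bigl(p_{n,d}(\sigma^2)-p_{n,d-2}(\sigma^2)\bigr)=4b_{n,d-1}(\sigma^2),
\qquad 2\leq d\leq n.
\]
In dimension $0$ we have $p_{n,0}(\sigma^2)=0$. In dimension $1$, non-absorption
means that all $Y_i$ have the same sign, so
$p_{n,1}(\sigma^2)=2g_n(\sigma^2)=2b_{n,0}(\sigma^2)$.
Theorem~\ref{theo:main} follows by induction on $d$. \hfill$\Box$

\section{Proof of Theorem~\ref{theo:fixed}}\label{sec:laplace}
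Fix $\lambda>0$ and $0\leq k\leq d-1$. Put $\sigma^2=1/\lambda$,
$\rho=\sigma^2/(1+k\sigma^2)=1/(\lambda+k)$ and $F=F_{k,n-k}$. Let
$\xi,\xi_1,\xi_2,\ldots$ be independent standard normal variables.

\medskip\noindent\textit{Step 1: Expressing the orthant probabilities through $\Phi$.}
We need the formulas
\begin{equation}\label{eq:g}
g_{n-k}(\rho)=\E\,\Phi^{n-k}(\sqrt\rho\,\xi),
\qquad
g_k(-\rho)=\E\,\Phi^k(\ii\sqrt\rho\,\xi).
\end{equation}
Both are known; for the second see Vershik and Sporyshev~\cite{VS}, and
Rogers~\cite{Ro}, who attributes the underlying method to Daniels. The first
follows by writing $\eta_j=\xi_j-\sqrt\rho\,\xi$ and conditioning on $\xi$. For
the second, which is trivial if $k=0$, completing the square gives
\begin{equation}\label{eq:half}
\int_{-\infty}^0\eee^{-zx}\varphi(x)\dd x=\eee^{z^2/2}\Phi(z)
\end{equation}
for real $z$, and hence for complex $z$, both sides being entire. The centered
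Gaussian density with the covariance matrix $\Sigma^{-1}$ from~\eqref{eq:Sigma} is
\[
\sqrt{1+k\sigma^2}\;\eee^{-\sigma^2(x_1+\ldots+x_k)^2/2}\prod_{j=1}^k\varphi(x_j)
=\sqrt{1+k\sigma^2}\;\E\prod_{j=1}^k\eee^{-\ii\sigma\xi x_j}\varphi(x_j).
\]
Integrating over $(-\infty,0)^k$ by Fubini's theorem and~\eqref{eq:half}, and
then rescaling $t$, we obtain
\[
g_k(-\rho)
=\sqrt{1+k\sigma^2}\int_{\R}\Phi^k(\ii\sigma t)\,\eee^{-k\sigma^2t^2/2}\varphi(t)\dd t
=\E\,\Phi^k(\ii\sqrt\rho\,\xi).
\]

\medskip\noindent\textit{Step 2: The Laplace transform of $a_{n,k}$.}
Write $\sqrt\rho\,(\xi_1,\xi_2)=\sqrt{2V}(\cos\theta,\sin\theta)$. Then $\theta$
is uniform and independent of $V$, which is exponential with rate $\lambda+k$.
By~\eqref{eq:g} and~\eqref{eq:F},
\[
b_{n,k}(1/\lambda)=\binom nk\E F(V)
=\binom nk\int_0^\infty(\lambda+k)\,\eee^{-(\lambda+k)v}F(v)\dd v.
\]
The integral~\eqref{eq:F} is an even entire function of $\sqrt{2v}$, so $F$ is
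entire. Also $\binom nkF(0)=\binom nk2^{-n}=b_{n,k}(0)$. For real $t$ we have
$|\varphi(\ii t)|\leq\eee^{t^2/2}$ and, by~\eqref{eq:half},
$|\Phi(\ii t)|\leq\eee^{t^2/2}$. Hence $F(v)$ and $F'(v)$ are $O(\eee^{kv})$ on
$[0,\infty)$, and integration by parts gives
\[
b_{n,k}(1/\lambda)-b_{n,k}(0)
=\binom nk\int_0^\infty\eee^{-\lambda v}\,\eee^{-kv}F'(v)\dd v.
\]
Since $a_{n,k}$ is the convolution of $\binom nk\eee^{-kv}F'(v)$ with
$v^{d/2-1}$, it follows that
\begin{equation}\label{eq:laplace_a}
\int_0^\infty\eee^{-\lambda u}a_{n,k}(u)\dd u
=\Gamma(d/2)\lambda^{-d/2}\bigl(b_{n,k}(1/\lambda)-b_{n,k}(0)\bigr).
\end{equation}

\medskip\noindent\textit{Step 3: Comparing the transforms.}
The variable $|\sigma X|^2/2$ has the Gamma distribution with shape $d/2$ and
rate $\lambda$. Conditioning on it and using $f_{n,d}(0)=p_{n,d}(0)$, we get
\[
\int_0^\infty\eee^{-\lambda u}u^{d/2-1}
\bigl(f_{n,d}(\sqrt{2u})-f_{n,d}(0)\bigr)\dd u
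=\Gamma(d/2)\lambda^{-d/2}\bigl(p_{n,d}(1/\lambda)-p_{n,d}(0)\bigr).
\]
By Theorem~\ref{theo:main} and~\eqref{eq:laplace_a}, the functions
\[
u^{d/2-1}\bigl(f_{n,d}(\sqrt{2u})-f_{n,d}(0)\bigr)
\quad\text{and}\quad
2\bigl(a_{n,d-1}(u)+a_{n,d-3}(u)+\ldots\bigr)
\]
have the same Laplace transform at every $\lambda>0$, so they agree almost
everywhere. Both are continuous on $(0,\infty)$; for the first, this holds
because a given point is almost surely not on the boundary of $\cP_{n,d}$.
Therefore they agree for all $u>0$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB}
D.~Amelunxen and P.~B\"urgisser.
Intrinsic volumes of symmetric cones.
arXiv:1205.1863, 2012.

\bibitem{AL}
D.~Amelunxen and M.~Lotz.
Intrinsic volumes of polyhedral cones: a combinatorial perspective.
\emph{Discrete Comput. Geom.} 58 (2017), 371--409.

\bibitem{Ba}
K.~Barysheva.
The Sylvester--Radon problem for random walks and linear images of Gaussian
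samples. arXiv:2612.35067, 2026.

\bibitem{FNP}
F.~Frick, A.~Newman and W.~Pegden.
Youden's demon is Sylvester's problem.
\emph{Mathematika} 71 (2025).

\bibitem{GKZ}
F.~G\"otze, Z.~Kabluchko and D.~Zaporozhets.
Grassmann angles and absorption probabilities of Gaussian convex hulls.
arXiv:1911.04184, 2019.

\bibitem{Gr}
B.~Gr\"unbaum.
Grassmann angles of convex polytopes.
\emph{Acta Math.} 121 (1968), 293--302.

\bibitem{HMR}
D.~Hug, G.~O.~Munsonius and M.~Reitzner.
Asymptotic mean values of Gaussian polytopes.
\emph{Beitr\"age Algebra Geom.} 45 (2004), 531--548.

\bibitem{KT}
Z.~Kabluchko and A.~Tarasov.
Absorption probabilities for random convex hulls: distribution-freeness via the
wall-crossing method. arXiv:2608.16752, 2026.

\bibitem{KZ}
Z.~Kabluchko and D.~Zaporozhets.
Absorption probabilities for Gaussian polytopes and regular spherical simplices.
\emph{Adv. Appl. Probab.} 52 (2020), 588--616. arXiv:1704.04968.

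\bibitem{PS}
M.~A.~Perles and G.~C.~Shephard.
Angle sums of convex polytopes.
\emph{Math. Scand.} 21 (1967), 199--218.

\bibitem{RS}
A.~R\'enyi and R.~Sulanke.
\"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten.
\emph{Z. Wahrsch. Verw. Gebiete} 2 (1963), 75--84.

\bibitem{Ro}
C.~A.~Rogers.
The packing of equal spheres.
\emph{Proc. London Math. Soc.} (3) 8 (1958), 609--620.

\bibitem{SW}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{VS}
A.~M.~Vershik and P.~V.~Sporyshev.
Asymptotic behavior of the number of faces of random polyhedra and the
neighborliness problem.
\emph{Selecta Math. Soviet.} 11 (1992), 181--201.

\bibitem{Wendel}
J.~G.~Wendel.
A problem in geometric probability.
\emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}
\end{document}
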